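\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmmain}{Main Theorem}
\newtheorem*{thmunnum}{Theorem}
\newtheorem*{claim}{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathbb B}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\nx}{\operatorname{next}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\cf}{\operatorname{cf}}

\begin{document}

\begin{center}
{\Large\sc On the number of filters and growth types}
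\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small {\bf Abstract.} We show that the number of filters on $\omega$, counted up to finite-to-one maps, can be any finite number greater than one, and can also be $\aleph_0$ or $\aleph_1<\cc$. Likewise, the number of inequivalent growth types in the sense of G\"obel and Wald can be any finite number greater than three, $\aleph_0$, or $\aleph_1<\cc$. Thus the dichotomy of Banakh and Blass \cite{BB} for ultrafilters does not extend to filters. We also prove in \textsf{ZFC} that both numbers equal $2^{\cc}$ as soon as two ultrafilters fail to be nearly coherent.}
\end{quote}

\section{Introduction}

This paper concerns the problem of how many filters on $\omega$ there can be up to finite-to-one maps, and the older problem, going back to G\"obel and Wald \cite{GW1,GW2}, of how many inequivalent growth types there can be. In the terminology of Banakh and Zdomskyy \cite{BZ}, two filters are \emph{coherent} if some finite-to-one function maps them to the same filter. For ultrafilters this is the \emph{near coherence} of Blass \cite{NCF1}. Growth types are certain ideals of nondecreasing functions (Definition \ref{def:growth}). Each determines a subgroup of $\mathbb Z^\omega$, and with it a notion of slenderness for abelian groups. By \cite{GW1}, the equivalence classes of growth types correspond to the resulting \emph{slenderness classes} (see also \cite{NCF2,BL}).

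There are always at least two coherence classes of filters and at least four classes of growth types, and $2^{\cc}$ is an upper bound for both numbers. G\"obel and Wald \cite{GW2} obtained $2^{\cc}$ classes of growth types from Martin's axiom. Banakh and Blass \cite{BB} proved that the number of near coherence classes of ultrafilters is finite or $2^{\cc}$, so the upper bound is reached whenever there are infinitely many of them. The lower bounds are reached in models of Blass and Laflamme \cite{BL} (see also \cite{Laf}), and Mildenberger \cite{Mil1} showed that having two classes of filters implies having four classes of growth types.

As far as we know, no value between these extremes was known to be consistent for either number. Natural candidates are the models of Mildenberger \cite{Mil2} with finitely many, but more than one, near coherence classes. There is also a model of Mildenberger and Shelah \cite{MS} with one class of ultrafilters and at least three classes of filters. We show that models of the first kind always give the maximal value, and that nevertheless every finite value above the minimum occurs.

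\begin{thmmain}~
\begin{enumerate}
\item If there are two ultrafilters that are not nearly coherent, then there are $2^{\cc}$ coherence classes of filters and $2^{\cc}$ classes of growth types.
\item Let $0<\theta<\omega_2^L$. There is a cardinal-preserving forcing extension of $L$ with $\cc=\aleph_2$ in which the coherence classes of filters form a chain of order type $\theta+2$, and the classes of growth types form a chain of order type $1+\theta+3$.
\end{enumerate}
\end{thmmain}

The missing case $\theta=0$ is the result of Blass and Laflamme mentioned above.

\begin{thmunnum}[\cite{BL}]~
\begin{enumerate}
\setcounter{enumi}{2}
\item It is consistent that there are exactly two coherence classes of filters and exactly four classes of growth types.
\end{enumerate}
\end{thmunnum}

In particular, for every finite $n\geq2$ there may be exactly $n$ classes of filters and exactly $n+2$ slenderness classes. For $\theta=\omega$ and $\theta=\omega_1$, both numbers are $\aleph_0$ and $\aleph_1$, respectively.

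Item (1) is proved in Section \ref{sec:zfc}. For item (2), we fix a $P$-point and a chain of filters generated by Cohen reals, and force every filter to be coherent with one of these. We use a ccc iteration in which the direct limits of countable cofinality are enlarged by new conditions. These conditions preserve the $P$-point and keep the fixed filters apart. The idea of using limits between finite and countable support appears in work of Goldstern, Kellner, Shelah and Wohofsky \cite{GKSW}. Building a ccc forcing in $\omega_1$ steps while sealing predense sets goes back to Jensen \cite{Jen}.

\section{Preliminaries}

All filters are proper filters on $\omega$ containing the cofinite sets. A set is \emph{$\F$-positive} if it meets every member of $\F$, and $\chi(\F)$ is the least size of a base of $\F$. We put $h(\F)=\{X:h^{-1}[X]\in\F\}$ and write $\F\leq\G$ if $h(\F)\subseteq h(\G)$ for some finite-to-one $h$. This is the order meant in the Main Theorem.

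Let $\M$ be the set of nondecreasing functions from $\omega$ to $\omega$. A nonempty subset of $\M$ is \emph{directed} if any two of its members have a pointwise upper bound in it. We say that $S$ is \emph{dominated by} $T$ if every member of $S$ is $\leq^*$ some member of $T$.

\begin{defn}\label{def:growth}
A \emph{growth type} is a subset of $\M$ that contains the constants and is closed under sums and downwards. For $S,T\subseteq\M$, we write
\begin{itemize}
\item $S\preceq T$ if $S$ is dominated by $\{t\circ r:t\in T\}$ for some strictly increasing $r$;
\item $S\preceq_w T$ if $S$ is dominated by $\{r\circ t\circ r:t\in T\}$ for some strictly increasing $r$.
\end{itemize}
We call $S$ and $T$ \emph{equivalent} if $S\preceq T\preceq S$, and \emph{weakly equivalent} if $S\preceq_wT\preceq_wS$.
\end{defn}

Both relations are transitive, and $\preceq$ implies $\preceq_w$. For infinite $X\subseteq\omega$, let $\nx_X(n)=\min(X\setminus n)$. Each filter $\F$ gives a directed family
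\[T(\F)=\{\nx_F:F\in\F\}.\]
This family is weakly equivalent to the growth type it generates, as witnessed by $r(n)=n^2$.

The next lemma translates between filters and functions. Its proof is a familiar gluing of intervals; compare \cite{BZ} and \cite[Lemma 3.4]{HO}.

\begin{lem}\label{lem:translate}
We have $\F\leq\G$ if and only if $T(\F)\preceq_wT(\G)$. Moreover, $\F$ and $\G$ are coherent if and only if $\F\leq\G\leq\F$.
\end{lem}

\begin{proof}
Suppose $h(\F)\subseteq h(\G)$. Choose a strictly increasing $r$ with $m<r(k)$ whenever $h(m)=h(k)$. For $F\in\F$, let $G=h^{-1}[h[F]]\in\G$. Given $n$, put $k=\nx_G(r(n))$ and pick $m\in F$ with $h(m)=h(k)$. Then $r(n)\leq k<r(m)$, so $n<m<r(k)$. Thus $\nx_F\leq r\circ\nx_G\circ r$.

Conversely, let $r$ witness $T(\F)\preceq_wT(\G)$, with $r(n)>n$ for all $n$. Put $i_0=0$, $i_{l+1}=r(i_l)$ and $I_l=[i_l,i_{l+1})$. For each $F\in\F$ there is $G\in\G$ with $\nx_F\leq^*r\circ\nx_G\circ r$. Evaluating at $i_{l-1}$ shows that, for almost all $l$,
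\[G\cap I_l\neq\varnothing\ \Longrightarrow\ F\cap(I_{l-1}\cup I_l\cup I_{l+1})\neq\varnothing.\]
Suppose some $X\in\F\cap\G$ misses $I_{l-1}\cup I_l$ for infinitely many $l$. Cut $\omega$ at the corresponding points $i_l$, and let $h$ collapse each piece to a point. Then $h[G\cap X]\subseteq^*h[F]$ for $F,G$ as above, so $h(\F)\subseteq h(\G)$. If there is no such $X$, then $F\cup G$ meets almost every $I_{4l+1}\cup I_{4l+2}$, so $F$ meets almost every $I_{4l}\cup\dots\cup I_{4l+3}$. The map $h$ collapsing these unions sends $\F$ to the Fr\'echet filter, and again $h(\F)\subseteq h(\G)$.

The choice of $h$ depends only on $r$ and $\F\cap\G$. If $\F\leq\G\leq\F$, we can therefore use one $h$ for both inclusions.
\end{proof}

We need three known results on filters of small character.

\begin{fact}\label{fact:small}~
\begin{enumerate}[label=(\roman*)]
\item \textup{(Blass \cite{NCF1})} Any two ultrafilters of character $<\dd$ are nearly coherent. Every ultrafilter is nearly coherent with its finite-to-one images.
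\item \textup{(Ketonen \cite{Ket})} If $\chi(\G)<\dd$, then every decreasing $\omega$-sequence of $\G$-positive sets has a $\G$-positive pseudo-intersection.
\item \textup{(Banakh and Blass \cite[Lemma 6]{BB})} If $\G$ is contained in an ultrafilter of character $>\chi(\G)$, then infinitely many ultrafilters extend $\G$.
\end{enumerate}
\end{fact}

Finally, we fix some forcing terminology. A subalgebra $\B$ of a Boolean algebra $R$ is \emph{regular} if its predense subsets are predense in $R$. If $\B$ is also complete, each $x$ in the completion of $R$ has a \emph{projection} $\pi(x)=\min\{b\in\B:x\leq b\}$. The map $\pi$ preserves suprema, and $\pi(b\wedge x)=b\wedge\pi(x)$ for $b\in\B$. Given a generic $G\subseteq\B$, we call $x$ \emph{possible} if $\pi(x)\in G$. A possible $x$ is compatible with every member of $G$, and every ground model set that is dense below $x$ has a possible member.

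A \emph{name for a real} is always a sequence of maximal antichains, with a value attached to each member of each antichain.

\section{The number of filters when near coherence fails}\label{sec:zfc}

In this section we prove item (1) of the Main Theorem. The tools, namely a test family of size $\dd$, a gap between characters, and limits of ultrafilters, are those of Banakh and Blass \cite{BB}. As in \cite{HO}, our test family consists of interval partitions.

\begin{lem}\label{lem:avoid}
Suppose that $\chi(\G)<\dd$ and that infinitely many ultrafilters extend $\G$. Let $P$ be a set of fewer than $\cc$ ultrafilters. There are pairwise disjoint $\G$-positive sets $B_l$, $l\in\omega$, whose union consists of numbers of one parity and belongs to no member of $P$.
\end{lem}

\begin{proof}
There are pairwise disjoint $\G$-positive sets $Y_n$, $n\in\omega$. Shrinking them and passing to a subsequence, we may assume that all their elements have the same parity. For infinite $a\subseteq\omega$, Fact \ref{fact:small}(ii) gives a positive subset of $\bigcup_{n\in a}Y_n$ that has finite intersection with each $Y_n$. Split $a$ into infinitely many infinite pieces and apply this to each piece. We obtain disjoint positive sets $B^a_l$ whose union $B^a$ is contained in $\bigcup_{n\in a}Y_n$ and has finite intersection with each $Y_n$.

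As $a$ ranges over an almost disjoint family of size $\cc$, the sets $B^a$ are almost disjoint. One of them belongs to no member of $P$.
\end{proof}

\begin{thm}
If there are two ultrafilters that are not nearly coherent, then there are $2^{\cc}$ pairwise non-coherent filters.
\end{thm}

\begin{proof}
By Fact \ref{fact:small}(i), there is an ultrafilter $\V$ all of whose finite-to-one images have character $\geq\dd$. From a dominating family, obtain $\dd$ interval partitions such that, for every finite-to-one $h$, one of them has almost every fibre of $h$ inside two adjacent intervals. Let $h_\xi$ take the value $n$ on the $n$th interval of the $\xi$th partition. For $B\subseteq\omega$, let $B^\pm$ be the set of numbers at distance at most $1$ from $B$.

For $\xi<\dd$ and $l\in\omega$ we choose sets $B_{\xi,l}$ and ultrafilters $\U_{\xi,l}$. Writing $B_\xi=\bigcup_lB_{\xi,l}$ and $W_\xi=h_\xi^{-1}[B_\xi^\pm]$, we require:
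\begin{enumerate}[label=(\alph*)]
\item the sets $B_{\xi,l}$, $l\in\omega$, are disjoint, the elements of $B_\xi$ have one parity, and $h_\xi^{-1}[B_{\xi,l}]\in\U_{\xi,l}$;
\item $W_\xi\notin\V$, and $W_\xi\notin\U_{\eta,l}$ whenever $\eta\neq\xi$.
\end{enumerate}
At stage $\xi$, let $\G\subseteq\V$ be generated by the sets $\omega\setminus W_\eta$, $\eta<\xi$. Since $\chi(h_\xi(\G))<\dd\leq\chi(h_\xi(\V))$, infinitely many ultrafilters extend $h_\xi(\G)$. Apply Lemma \ref{lem:avoid} to $h_\xi(\G)$, where $P$ consists of the $h_\xi$-images of $\V$ and of the earlier $\U_{\eta,l}$, together with their shifts by $\pm1$. This gives the sets $B_{\xi,l}$. Let $\U_{\xi,l}$ extend $\G\cup\{h_\xi^{-1}[B_{\xi,l}]\}$.

For an ultrafilter $\Z$, put
\[\F_\Z=\{X\subseteq\omega:\forall\xi<\dd\ \ \{l:X\in\U_{\xi,l}\}\in\Z\}.\]
Let $Z\in\Z\setminus\Z'$ and let $h$ be finite-to-one. Choose $\xi$ such that almost every fibre of $h$ lies in two adjacent intervals of the $\xi$th partition, and put $Y=\bigcup_{l\in Z}B_{\xi,l}$. By (a) and (b), the set $F=\omega\setminus h_\xi^{-1}[Y^\pm]$ belongs to $\F_{\Z'}$. But $h^{-1}[h[F]]$ is almost disjoint from the $\F_\Z$-positive set $h_\xi^{-1}[Y]$. Hence $h[F]\in h(\F_{\Z'})\setminus h(\F_\Z)$.
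\end{proof}

By Lemma \ref{lem:translate}, the growth types generated by the families $T(\F_\Z)$ are pairwise inequivalent. This completes the proof of item (1).

\section{Good models, large families and safe filters}\label{sec:good}

We now describe the structure that the iteration will preserve, and construct the filters that it will diagonalize. From here on, the ground model $V$ satisfies \textsf{CH}, and $0<\theta<\omega_2$.

Fix in $V$ a $P$-point $\U$ and a map $\col:\omega_1\to\theta$ taking every value uncountably often. Fix also an increasing chain $\langle M_\alpha:\alpha<\omega_1\rangle$ of countable elementary submodels of a large $H(\lambda)$ that covers the reals, and sets $c_\alpha\subseteq\omega$ such that $c_\alpha\in M_{\alpha+1}$ is Cohen over $M_\alpha$. For finite $a\subseteq\omega_1$ let $c_a=\bigcap_{\alpha\in a}c_\alpha$, with $c_\varnothing=\omega$. All these sets are infinite. For $j\leq\theta$, put
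\[\Lambda_j=\{\alpha<\omega_1:\col(\alpha)<j\}.\]
In any extension of $V$, let $\F_j$ be the filter generated by $\{c_\alpha:\alpha\in\Lambda_j\}$, and let $\F_{\theta+1}$ be the filter generated by $\U$. The symbol $\U$ always denotes the ground model set. In a ccc extension, every countable subset of $\U$ still has a pseudo-intersection in $\U$.

\subsection{Good models}

A \emph{pattern} is a pair $\sigma=(a,e)$, where $a\subseteq\omega_1$ is finite and either $e=\varnothing$, or $e=\{\beta\}$ and $a\subseteq\Lambda_{\col(\beta)}$. We put $c_\sigma=c_a$ in the first case and $c_\sigma=c_a\setminus c_\beta$ in the second. The pattern is \emph{above $\delta$} if $(a\cup e)\cap\delta=\varnothing$. For a set $N$, the patterns $\sigma\cap N$ and $\sigma\setminus N$ are defined coordinatewise, so that $c_\sigma=c_{\sigma\cap N}\cap c_{\sigma\setminus N}$.

A set $X$ is \emph{$f$-thick} if $[k,f(k)]\subseteq X$ for infinitely many $k$. In this context we only consider functions with $f(k)\geq k$ for all $k$.

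\begin{defn}
A ccc extension of $V$ is \emph{good} if it satisfies the following.
\begin{enumerate}[label=(G\arabic*)]
\item Every $z:\omega\to2$ is constant on a member of $\U$.
\item For every $f$ there are $\delta<\omega_1$ and $A\in\U$ such that $c_\sigma\setminus A$ is $f$-thick for all patterns $\sigma$ above $\delta$.
\end{enumerate}
A ccc forcing is \emph{good} if all its generic extensions are good.
\end{defn}

The model $V$ itself is good. Indeed, given $f$, split $\omega$ into two $f$-thick sets, and let $A$ be the one in $\U$. Choose $\delta$ with $f,A\in M_\delta$. If $\alpha\geq\delta$ and $X\in M_\alpha$ is $f$-thick, then so are $X\cap c_\alpha$ and $X\setminus c_\alpha$. Now (G2) follows by induction on the size of the pattern.

A \emph{window} is a triple $(k,y,m)$ with $k\leq m$ and $y\subseteq[k,m]$. For a set $Y$ of windows and $X\subseteq\omega$, let $Y[X]=\{(k,y,m)\in Y:y\subseteq X\}$. We say that
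\begin{itemize}
\item $Y$ \emph{hits} $X$ if there are $(k,y,m)\in Y$ with $y\subseteq X$ and $k$ arbitrarily large;
\item $Y$ \emph{fits into} $X$ if there are $(k,y,m)\in Y$ with $[k,m]\subseteq X$ and $k$ arbitrarily large.
\end{itemize}
A \emph{small model} is a countable elementary submodel of a large $H(\lambda)$ containing $\U$, $\col$ and $\langle c_\alpha:\alpha<\omega_1\rangle$.

\begin{lem}\label{lem:thick}
Work in a good model. Let $N$ be a small model, let $A\in\U$ be a pseudo-intersection of $\U\cap N$, and let $\sigma$ be a pattern.
\begin{enumerate}[label=(\roman*)]
\item The set $c_{\sigma\setminus N}\setminus A$ is $f$-thick for every $f\in N$.
\item If $Y\in N$ fits into $c_{\sigma\cap N}$, then it fits into $c_\sigma\setminus A$.
\end{enumerate}
\end{lem}

\begin{proof}
By elementarity, the witnesses to (G2) for $f\in N$ can be found in $N$. This gives (i). For (ii), apply (i) to the function that sends $n$ to the least $m$ for which some $(k,y,m)\in Y$ has $k\geq n$ and $[k,m]\subseteq c_{\sigma\cap N}$.
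\end{proof}

\subsection{Large families and gauges}

The next definition provides a dichotomy that locates a family of functions relative to $T(\F_j)$.

\begin{defn}
Let $j\leq\theta$.
\begin{itemize}
\item A \emph{$j$-test} is a pair $(\Lambda,Y)$, where $\Lambda=\Lambda_i\setminus\delta$ for some $i\leq j$ and $\delta<\omega_1$, and $Y$ is a set of windows that hits $c_a$ for every finite $a\subseteq\Lambda$. A function $t$ \emph{passes} the test if $\{(k,y,m)\in Y:t(k)\geq m\}$ still hits all these sets.
\item A family $T\subseteq\M$ is \emph{$j$-large} if for every countable set of $j$-tests, some member of $T$ passes them all.
\item A \emph{$j$-gauge} is a family $\langle s_a:a\in[\Lambda_j]^{<\omega}\rangle$ in $\M$ such that $s_a(n)\geq n$ and
\[[n,s_a(n)]\subseteq c_b\ \Longrightarrow\ s_{a\cup b}(n)\leq s_a(n)\]
for all $a,b,n$. We also regard a gauge as a subset of $\M$.
\end{itemize}
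\end{defn}

For example, the functions $\nx_{c_a}$ form a $j$-gauge that dominates $T(\F_j)$.

\begin{lem}\label{lem:large}
The following hold in a good model.
\begin{enumerate}[label=(\roman*)]
\item If $i<j\leq\theta+1$, then $T(\F_j)$ is $i$-large.
\item If $T$ is $j$-large, then $T\not\preceq_wT(\F_j)$.
\item If $T\subseteq\M$ is not $j$-large, then it is dominated by a $j$-gauge.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $N$ be a small model containing the given countably many $i$-tests. If $j\leq\theta$, put $X=c_\beta$, where $\beta\notin N$ and $\col(\beta)=i$. If $j=\theta+1$, let $X\in\U$ be a pseudo-intersection of $\U\cap N$. Consider one of the tests $(\Lambda,Y)$ and a finite $a\subseteq\Lambda$. By Lemma \ref{lem:thick}, the set $Y[c_{a\cap N}]\in N$ fits into $c_{a\setminus N}\setminus X$. The windows witnessing this satisfy $y\subseteq c_a$ and $\nx_X(k)>m$. So $\nx_X$ passes the test.

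(ii) Given a strictly increasing $r$, let $Y=\{(k,\{x\},r(x)+1):x\geq r(k)\}$. Some $t\in T$ passes the test $(\Lambda_j,Y)$. For every $F\in\F_j$, we then have $t(k)>r(\nx_F(r(k)))$ for infinitely many $k$.

(iii) Let $(\Lambda^l,Y^l)$, $l\in\omega$, be $j$-tests such that each member of $T$ fails one of them. Define $s_a(n)$ as the least $m^*$ such that, for each $l\leq n$, there is $(k,y,m)\in Y^l$ with $[k,m]\subseteq[n,m^*]$ and $y\subseteq c_{a\cap\Lambda^l}$. This is a $j$-gauge: if $[n,s_a(n)]\subseteq c_b$, the same windows work for $a\cup b$. Suppose $t$ fails the $l$th test, as witnessed by $a\subseteq\Lambda^l$. For large $n$, the window from $Y^l$ used in the definition of $s_a(n)$ satisfies $t(n)\leq t(k)<m\leq s_a(n)$.
\end{proof}

\subsection{Safe filters}

We intend to force $S\preceq T$ for all pairs of the following kind.

\begin{defn}
A pair $(S,T)$ of nonempty subsets of $\M$ is \emph{admissible} if $T$ is directed and one of the following holds.
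\begin{enumerate}[label=(\Roman*)]
\item $|S|\leq\aleph_1$ and $T$ is $\theta$-large.
\item For some $0<j\leq\theta$ with $\cf(j)\neq\omega$, the family $S$ is a $j$-gauge and $T$ is $i$-large for all $i<j$.
\end{enumerate}
\end{defn}

This will be done by adding a pseudo-intersection to a suitable filter. The property we need is related to the combinatorial characterization, due to Hru\v s\'ak and Minami \cite{HM}, of the filters whose Mathias forcing adds no dominating real.

\begin{defn}
A filter $\HH$ is \emph{safe} if, for every set $Y$ of windows that hits all members of $\HH$, there are $\delta<\omega_1$ and $A\in\U$ such that $Y[H]$ fits into $c_\sigma\setminus A$ for all $H\in\HH$ and all patterns $\sigma$ above $\delta$.
\end{defn}

\begin{prop}\label{prop:safe}
In a good model of \textup{\textsf{CH}}, let $(S,T)$ be admissible. There is a safe filter $\HH$ such that for every $s\in S$ there is $t\in T$ with $\{n:s(n)\leq t(n)\}\in\HH$.
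\end{prop}

\begin{proof}
In case (I), put $j=\theta+1$ and enumerate $S$ as $\{s_\nu:\nu<\omega_1\}$. In case (II), enumerate $[\Lambda_j]^{<\omega}$ without repetitions as $\langle a_\nu:\nu<\omega_1\rangle$, and write $s_\nu=s_{a_\nu}$. In both cases, any countably many ordinals below $j$ have an upper bound below $j$.

We can therefore recursively choose small models $N_\nu$ and functions $g_\nu\in T$ as follows. The model $N_\nu$ contains the enumerations, $\nu$, and $\langle(N_\mu,g_\mu):\mu<\nu\rangle$. The function $g_\nu$ passes every $i$-test in $N_\nu$, for all $i<j$. Put
\[t_\nu=\begin{cases}\max\{g_\nu,g_{\nu+1}\}&\text{in case (I)},\\
\max\{g_\mu,g_{\mu+1}:a_\mu\subseteq a_\nu\}&\text{in case (II)},\end{cases}\]
and $H_\nu=\{n:s_\nu(n)\leq t_\nu(n)\}$. Each $t_\nu$ lies below a member of $T$, so it suffices to show that the sets $H_\nu$ generate a safe filter $\HH$.

\begin{claim}
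Let $\mu\in\{\nu,\nu+1\}$ and $\Lambda=\Lambda_i\setminus\delta\in N_\mu$, where $i<j$. If $Y\in N_\mu$ fits into $c_a$ for all finite $a\subseteq\Lambda$, then so does some $Y'\subseteq Y[H_\nu]$ in $N_{\mu+1}$.
\end{claim}

Indeed, the windows $(k,[k,m],\max\{m,s_\nu(m)\})$, for $(k,y,m)\in Y$, form with $\Lambda$ a test that $g_\mu$ passes. Take $Y'=\{(k,y,m)\in Y:g_\mu(k)\geq s_\nu(m)\}$. For such a window and $n\in y$, we have $s_\nu(n)\leq s_\nu(m)\leq g_\mu(k)\leq t_\nu(n)$. This proves the Claim.

Applying the Claim repeatedly, with $\Lambda=\varnothing$ and starting from the windows $(k,\{k\},k)$, shows that finite intersections of the sets $H_\nu$ are infinite. So $\HH$ is a filter.

Now suppose $Y$ hits all members of $\HH$. By \textsf{CH}, there is a limit ordinal $\delta$ such that $M=\bigcup_{\nu<\delta}N_\nu$ contains $Y$ and $M\cap\omega_1=\delta$. Choose a pseudo-intersection $A\in\U\cap N_\delta$ of $\U\cap M$. We show that $\delta$ and $A$ work.

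Fix a pattern $\sigma=(a,e)$ above $\delta$ and a finite $E\subseteq\omega_1$, and write $H_E=\bigcap_{\nu\in E}H_\nu$. In case (II), enlarge $E$ so that $\{a_\nu:\nu\in E\}$ is closed under subsets. Let $\bar s$ be the maximum of the identity and the functions $s_\nu$, $\nu\in E\cap\delta$. Both $\bar s$ and $H_{E\cap\delta}$ belong to $M$. Put
\[Y^0=\{(k,y,\bar s(m)):(k,y,m)\in Y[H_{E\cap\delta}],\ [k,\bar s(m)]\cap A=\varnothing\}.\]
Then $Y^0\in N_\delta$. By Lemma \ref{lem:thick} applied to $M$, the set $Y^0$ fits into $c_\tau$ for every pattern $\tau$ above $\delta$. It suffices to prove that $Y^0[H_E]$ fits into $c_\sigma$.

In case (II), every $(k,y,m)\in Y^0$ and every $\nu\in E$ satisfy
\begin{equation}\label{eq:full}
[k,m]\subseteq c_{a_\nu\setminus\delta}\ \Longrightarrow\ y\subseteq H_\nu.
\end{equation}
To see this, write $a_\nu\cap\delta=a_\mu$, so that $\mu\in E\cap\delta$. For $n\in y$ we have $[n,s_\mu(n)]\subseteq[k,m]$. The gauge property then gives $s_\nu(n)\leq s_\mu(n)\leq t_\mu(n)\leq t_\nu(n)$.

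Suppose we are in case (II), and either $e=\varnothing$ or $e=\{\beta\}$ with $\col(\beta)\geq j$. Adding all sets $a_\nu\setminus\delta$, $\nu\in E$, to $a$ gives another pattern above $\delta$, and \eqref{eq:full} finishes the proof. We may thus assume, in both cases, that $\col(\beta)<j$ if $e=\{\beta\}$.

Split $E\setminus\delta$ into the initial segment $E_0$ of those $\nu$ with $e\cap N_{\nu+1}=\varnothing$, and the remainder $E_1$. We first find $Y^1\subseteq Y^0[H_{E_0}]$ that fits into $c_\tau$ for every pattern $\tau=(a',e)$ above $\delta$, and that belongs to $N_{\nu+1}$ for all $\nu\in E_1$.

If $E_0=\varnothing$, take $Y^1=Y^0$. Otherwise, let $N=N_{\max E_0+1}$. There is $Y^1\subseteq Y^0[H_{E_0}]$ in $N$ that fits into $c_{a'}$ for all finite $a'\subseteq\omega_1\setminus\delta$. In case (I), we get it by applying the Claim to the members $\nu$ of $E_0$ in increasing order, with $\mu=\nu$ and $\Lambda=\omega_1\setminus\delta$. In case (II), we take the windows of $Y^0$ that satisfy the left side of \eqref{eq:full} for all $\nu\in E_0$. Since $e\cap N=\varnothing$, Lemma \ref{lem:thick}(ii) shows that $Y^1$ is as required.

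If $E_1=\varnothing$, we are done. Otherwise $e=\{\beta\}$. Keep only the windows of $Y^1$ with $[k,m]\cap c_\beta=\varnothing$. The resulting set belongs to $N_{\min E_1+1}$ and fits into $c_{a'}$ for every finite subset $a'$ of $\Lambda=\Lambda_{\col(\beta)}\setminus\delta$. Apply the Claim to the members $\nu$ of $E_1$ in increasing order, with this $\Lambda$ and $\mu=\nu+1$. We obtain a subset of $Y^0[H_E]$ that fits into $c_a\setminus c_\beta=c_\sigma$.
\end{proof}

\section{Diagonalizing a safe filter}\label{sec:succ}

This section provides the successor step of the iteration.

\begin{thm}\label{thm:succ}
In a good model of \textup{\textsf{CH}}, let $\HH$ be a safe filter. There is a good $\sigma$-centered forcing of size at most $\aleph_1$ that adds an infinite pseudo-intersection of $\HH$.
\end{thm}

The forcing is built in $\omega_1$ steps. The following notion records the instances of (G2) that later steps must respect.

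\begin{defn}
A \emph{promise} for a forcing $Q$ is a pair $(\delta,D)$, where $\delta<\omega_1$ and $D\subseteq Q\times[\omega]^{<\omega}$ is countable. The forcing \emph{keeps} the promise if
\[D(\sigma,n)=\{d:(d,y)\in D\text{ for some }y\subseteq c_\sigma\setminus n\}\]
is predense for all $n$ and all patterns $\sigma$ above $\delta$.
\end{defn}

Predensity of a given countable set is expressed by a promise in which every $y$ is empty. Given a name $\dot f$ and $A\in\U$, let $D$ consist of the pairs $(d,[k,m])$ such that $d$ lies in the $k$th antichain of $\dot f$, has the value $m$ attached, and $[k,m]\cap A=\varnothing$. Keeping $(\delta,D)$ then means forcing that $\delta$ and $A$ witness (G2) for $\dot f$.

Work under the hypotheses of Theorem \ref{thm:succ}. Let $\C$ be a family of subsets of $[\omega]^{<\omega}$ that contains $[\omega]^{<\omega}$ and is closed under finite intersections. Let $Q(\C)$ consist of the nonempty sets
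\[C\cap[H]^{<\omega}\qquad(C\in\C,\ H\in\HH),\]
ordered by inclusion. These sets form a base for a topology on $[\omega]^{<\omega}$. Two conditions are compatible if and only if they intersect. Hence $Q(\C)$ is $\sigma$-centered, and a set of conditions is predense if and only if its union is topologically dense.

\begin{lem}\label{lem:succ}
Let $\C$ be countable.
\begin{enumerate}[label=(\roman*)]
\item For every $Q(\C)$-name $\dot f$, there are $\delta$ and $A$ that are forced to witness \textup{(G2)} for $\dot f$.
\item Let $p\in Q(\C)$, let $\dot z$ name an element of $2^\omega$, and fix countably many promises kept by $Q(\C)$. There are a nonempty $q\subseteq p$, a set $A\in\U$ and $\varepsilon<2$ with the following properties. The set $q$ is disjoint from every condition forcing $\dot z(k)\neq\varepsilon$, for each $k\in A$. The promises are kept by $Q(\C')$, where $\C'=\C\cup\{C\cap q:C\in\C\}$.
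\end{enumerate}
\end{lem}

\begin{proof}
(i) For $x\in C\in\C$, let $Y_{x,C}$ consist of all windows $(k,x'\setminus x,m)$ such that $x'\in C$ and $x'$ belongs to a condition forcing $\dot f(k)\leq m$. This set hits every $H\in\HH$, because for each $k$ the condition $C\cap[x\cup(H\setminus k)]^{<\omega}$ has an extension deciding $\dot f(k)$. Choose $\delta$ and $A$ witnessing safety for all the countably many sets $Y_{x,C}$.

Consider a condition $C\cap[H]^{<\omega}$, a point $x$ in it, and a pattern $\sigma$ above $\delta$. There are windows in $Y_{x,C}[H]$ with $[k,m]\subseteq c_\sigma\setminus A$ and $k$ arbitrarily large. The corresponding $x'$ lies both in $C\cap[H]^{<\omega}$ and in a condition forcing $[k,\dot f(k)]\subseteq c_\sigma\setminus A$.

(ii) All topological notions refer to $Q(\C)$. For finite $y$, let $O^\varepsilon(y)$ be the union of the conditions forcing that $\dot z$ has constant value $\varepsilon$ on $y$. These sets are open, and $O^\varepsilon(y\cup y')=O^\varepsilon(y)\cap O^\varepsilon(y')$. Put
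\[u^\varepsilon(B)=\bigcap_n\overline{O^\varepsilon(B\cap n)},\qquad X^\varepsilon=\bigcup_{B\in\U}u^\varepsilon(B).\]
Given a point $x$, consider the finite binary sequences $\rho$ such that every neighborhood of $x$ meets a condition forcing $\rho\subseteq\dot z$. They form an infinite tree. By (G1), a branch through this tree is constant on a member of $\U$, so $x\in X^0\cup X^1$. After shrinking $p$, we may therefore fix $\varepsilon$ such that $X^\varepsilon$ is dense in $p$. We drop the superscript $\varepsilon$.

For $x\in X$, choose $B_x\in\U$ with $x\in u(B_x)$. Let $B^*\in\U$ be a pseudo-intersection of these sets. Let $N$ be a small model containing $\HH$, $\C$, $p$, $\dot z$, the map $x\mapsto B_x$, the set $B^*$ and the promises. Choose a pseudo-intersection $A\in\U$ of $\U\cap N$ that is contained in $B_x$ for at least one $x\in p\cap X$. Define
\[q=p\cap\bigcup\{u(B):A\subseteq B\in\U\cap N\}.\]
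This set is nonempty. For $k\in A$ it is contained in $\overline{O(\{k\})}$, so it misses every condition forcing $\dot z(k)\neq\varepsilon$.

Let $(\delta,D)$ be one of the promises, let $\sigma$ be above $\delta$, and let $n\in\omega$. Given $x\in q\cap C\cap[H]^{<\omega}$, we must find a member of $D(\sigma,n)$ that meets $q\cap C\cap[H]^{<\omega}$. Fix $B\in\U\cap N$ with $A\subseteq B$ and $x\in u(B)$. Let $Y\in N$ consist of all windows $(k,x'\setminus x,m)$ such that
\begin{itemize}
\item $x'\in p\cap C\cap O(B\cap k)\cap X$ and $B^*\setminus B_{x'}\subseteq[0,m]$;
\item $x'\in d$ for some $(d,y)\in D$ with $y\subseteq c_{\sigma\cap N}\cap[k,m]$.
\end{itemize}
Then $Y$ hits every $H'\in\HH$. Indeed, for each $k$, the neighborhood $p\cap C\cap[x\cup(H'\setminus k)]^{<\omega}$ of $x$ meets $O(B\cap k)$. The intersection is an open subset of $p$, so it contains a point $x'\in X\cap\bigcup D(\sigma\cap N,k)$. Any sufficiently large $m$ completes the window.

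By safety and elementarity, $Y[H]$ fits into $c_{\sigma\setminus N}\setminus A$. Take a window witnessing this, with $k\geq n$ and $A\setminus k\subseteq B^*$, and let $x',d,y$ be as in the definition of $Y$. Then $y\subseteq c_\sigma\setminus n$, so $d\in D(\sigma,n)$. Since $A$ misses $[k,m]$, it is contained in
\[B'=(B\cap k)\cup B_{x'}\in\U\cap N.\]
The point $x'$ lies in $u(B_{x'})$ and in the open set $O(B\cap k)$, so it lies in $u(B')$. Hence $x'\in d\cap q\cap C\cap[H]^{<\omega}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:succ}]
Let $p_k=\{x\in[\omega]^{<\omega}:k\in x\}$, and let $\C_0$ be generated by the sets $p_k$. Start with the promises saying that $\{p_k:k\geq n\}$ is predense for each $n$.

We build a continuous increasing chain of countable families $\C_\alpha$, $\alpha<\omega_1$, together with increasing countable lists of promises kept by $Q(\C_\alpha)$. Promises remain kept at limit stages, since every condition appears earlier. At a successor stage, we treat either a name $\dot f$, by adding the promise given by Lemma \ref{lem:succ}(i), or a pair $(p,\dot z)$, by applying Lemma \ref{lem:succ}(ii). By \textsf{CH}, we can schedule every such object over any $Q(\C_\alpha)$ for some later stage. If its antichains are no longer maximal at that stage, we skip it.

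Let $Q=Q(\bigcup_\alpha\C_\alpha)$. As $Q$ is ccc, every $Q$-name for a real is a $Q(\C_\alpha)$-name for all large $\alpha$, and has therefore been treated. The promises give (G2). The condition $q$ added for $(p,\dot z)$ forces in $Q$ that $\dot z$ is constant on $A$, which gives (G1).

If $G\subseteq Q$ is generic, then $P=\{k:p_k\in G\}$ is infinite by the initial promises. For $H\in\HH$, the conditions $[H\cup n]^{<\omega}$, $n\in\omega$, cover $[\omega]^{<\omega}$. One of them belongs to $G$, and so $P\subseteq^*H$.
\end{proof}

\section{Limits of good algebras}\label{sec:limit}

We turn to the limit steps, working in $V$. To obtain the countable chain condition we use a guessing principle.

\begin{defn}
A \emph{guessing sequence} is a sequence $\langle K_\eta:\eta<\omega_2\rangle$ of countable sets $K_\eta\subseteq\eta\times\omega_1$ with the following property. Whenever $\xi<\omega_2$ has cofinality $\omega_1$ and $F:\xi\to[\xi\times\omega_1]^{\leq\omega}$, there are $\xi_0<\xi_1<\dots$ below $\xi$ such that $K_\eta=\bigcup_nF(\xi_n)$, where $\eta=\sup_n\xi_n$.
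\end{defn}

Let $S^2_1$ be the set of ordinals below $\omega_2$ of cofinality $\omega_1$.

\begin{lem}\label{lem:ground}
There is a cardinal-preserving forcing extension of $L$ that satisfies \textup{\textsf{CH}} and $\diamondsuit(S^2_1)$ and contains a guessing sequence.
\end{lem}

\begin{proof}
Force with the countable partial functions $p$ on $\omega_2$ such that $p(\eta)\in[\eta\times\omega_1]^{\leq\omega}$. This forcing is $\sigma$-closed, has size $\aleph_2$, and is $\aleph_2$-cc by the $\Delta$-system lemma. So it preserves cardinals, \textsf{CH} and $\diamondsuit(S^2_1)$.

Given $\xi$, a name $\dot F$ and a condition $p_0$, choose increasing ordinals $\xi_n<\xi$ and conditions $p_{n+1}\leq p_n$ deciding $\dot F(\xi_n)$. Take $\xi_n$ above $\operatorname{dom}(p_n)\cap\xi$ and above all first coordinates in the values already decided. Then $\eta=\sup_n\xi_n$ is outside the domain of $\bigcup_np_n$, and we can assign to it the union of the decided values.
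\end{proof}

From now on, $V$ is this extension and $\langle K_\eta:\eta<\omega_2\rangle$ is a guessing sequence. Whenever we build a chain of Boolean algebras of size at most $\aleph_1$, we arrange, by passing to isomorphic copies, that the elements first appearing at stage $\zeta$ lie in $\{\zeta\}\times\omega_1$.

\begin{lem}\label{lem:ccc}
Let $\xi\in S^2_1$, and let $R$ be the union of such a chain $\langle R^\zeta:\zeta<\xi\rangle$. Suppose that
\begin{enumerate}[label=(\alph*)]
\item each $R^\zeta$ is a countable union of complete ccc regular subalgebras of $R$;
\item whenever $\eta<\xi$ has cofinality $\omega$ and $K_\eta$ is a predense subset of $\bigcup_{\zeta<\eta}R^\zeta$, it is predense in $R$.
\end{enumerate}
Then $R$ is ccc.
\end{lem}

\begin{proof}
Let $\mathcal A\subseteq R$ be a maximal antichain. In any complete ccc regular subalgebra, the projections of some countably many members of $\mathcal A$ have supremum $1$. By (a), there is thus a countable $F(\zeta)\subseteq\mathcal A$ such that every nonzero element of $R^\zeta$ is compatible with a member of $F(\zeta)$. Take $\eta$ as in the definition of a guessing sequence. Then $K_\eta\subseteq\mathcal A$ is a predense subset of $\bigcup_{\zeta<\eta}R^\zeta$. By (b), $\mathcal A=K_\eta$.
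\end{proof}

\begin{thm}\label{thm:limit}
Let $\B_0\subseteq\B_1\subseteq\dots$ be good complete Boolean algebras of size at most $\aleph_1$, each regular in the next. Let $K$ be a countable predense subset of their union. There is a good complete Boolean algebra of size at most $\aleph_1$ in which every $\B_m$ is regular and $K$ is predense.
\end{thm}

Call a Boolean algebra $R$ an \emph{approximation} if every $\B_m$ is regular in $R$, and $R$ is generated by $\bigcup_m\B_m$ together with countably many further elements. Let $R_m$ be generated by $\B_m$ and the first $m$ of these elements. Write $\pi$ for the projection to $\B_m$, and let $b$ range over the atoms of the finite algebra generated by those $m$ elements. Then $R_m$ is isomorphic to the finite product $\prod_b\B_m{\restriction}\pi(b)$, so it is complete and good. It is regular in $R$, with projection
\[\pi_m(x)=\bigvee_b\big(\pi(x\wedge b)\wedge b\big).\]
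In particular, $R=\bigcup_mR_m$ is ccc.

The next lemma is the counterpart of Lemma \ref{lem:succ}. Interpreting $\dot z$ in the intermediate extensions is an idea from the preservation of $P$-points at countable support limits, due to Blass and Shelah \cite{BS}.

\begin{lem}\label{lem:limit}
Let $R$ be an approximation.
\begin{enumerate}[label=(\roman*)]
\item For every $R$-name $\dot f$, there are $\delta$ and $A$ that are forced to witness \textup{(G2)} for $\dot f$.
\item Let $0\neq p\in R$, let $\dot z$ name an element of $2^\omega$, and fix countably many promises kept by $R$. There are an approximation $R'\supseteq R$ keeping these promises, a nonzero $q\leq p$ in $R'$, a set $A\in\U$ and $\varepsilon<2$ such that, for each $k\in A$, the element $q$ is disjoint from every member of $R$ forcing $\dot z(k)\neq\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In the extension by $R_m$, let $f_m(k)$ be the least possible value of $\dot f(k)$. Since each $R_m$ is good and ccc, there are $\delta$ and $A$ that, for every $m$, are forced by $R_m$ to witness (G2) for $f_m$.

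Let $0\neq r\in R_m$ and let $\sigma$ be above $\delta$. In an extension by a generic $G\subseteq R_m$ containing $r$, there are arbitrarily large $k$ with $[k,f_m(k)]\subseteq c_\sigma\setminus A$. For each such $k$, some possible condition forces $\dot f(k)=f_m(k)$, and that condition is compatible with $r$.

(ii) We may assume that the trivial promise $(0,\{(1,\varnothing)\})$ is on the list. For finite $y$, let $O^\varepsilon(y)$ be the Boolean value, in the completion of $R$, of the statement that $\dot z$ has constant value $\varepsilon$ on $y$. Put
\[u_m^\varepsilon(B)=\bigwedge_n\pi_m(O^\varepsilon(B\cap n))\in R_m.\]
Let $E^\varepsilon_l$ be the set of nonzero $w$ such that $w\in R_m$ and $w\leq u_m^\varepsilon(B)$ for some $m\geq l$ and $B\in\U$.

In an extension by a generic $G\subseteq R_m$, the possible initial segments of $\dot z$ form an infinite binary tree. A branch through it is constant on some $B\in\U$, so $u^0_m(B)$ or $u_m^1(B)$ belongs to $G$. It follows that $E^0_l\cup E^1_l$ is dense for every $l$. These sets decrease with $l$. After shrinking $p$, we may therefore fix $\varepsilon$ such that every $E_l^\varepsilon$ is dense below $p$. We drop the superscript $\varepsilon$, and consider only indices $m$ with $p\in R_m$.

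Let $N$ be a small model containing $\langle R_m:m\in\omega\rangle$, $p$, $\dot z$ and the promises. Choose a pseudo-intersection $A\in\U$ of $\U\cap N$, and put
\[v_m=p\wedge\bigvee\{u_m(B):A\subseteq B\in\U\cap N\}\in R_m.\]
By elementarity, $p\wedge u_m(B)\neq0$ for some $m$ and $B\in\U\cap N$. Shrinking $A$, we ensure that some $v_m$ is nonzero.

\begin{claim}
Suppose $r\in R_m$ and $r\wedge v_m\neq0$. Let $(\delta,D)$ be one of the promises, let $\sigma$ be above $\delta$, and let $n\in\omega$. There are $m'>m$ and $d\in D(\sigma,n)\cap R_{m'}$ with $r\wedge d\wedge v_{m'}\neq0$.
\end{claim}

To prove this, choose $B\in\U\cap N$ with $A\subseteq B$ and $r\wedge p\wedge u_m(B)\neq0$. Let $G\subseteq R_m$ be generic and contain this element. For every $k$, the element $p\wedge O(B\cap k)$ is possible. We use the predensity of $D(\sigma\cap N,k)$ and the density of the sets $E_l$ below $p$. They give $m_k>m$, $B_k\in\U$, $(d_k,y_k)\in D$ and a possible $w_k$ such that $w_k,d_k\in R_{m_k}$ and
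\[w_k\leq p\wedge O(B\cap k)\wedge d_k\wedge u_{m_k}(B_k),\qquad y_k\subseteq c_{\sigma\cap N}\setminus k.\]
Choose the sequence of these objects in $N[G]$. As $R_m$ is ccc, $N[G]\cap V=N$, so every $B_k$ belongs to $N$. For the same reason, the sets $B_k$ have a pseudo-intersection $B^*\in\U\cap N$. Choose $g\in N[G]$ with $g(k)\geq k$ and $y_k\cup(B^*\setminus B_k)\subseteq[0,g(k)]$.

Apply Lemma \ref{lem:thick}(i) to $N[G]$ in the good model $V[G]$. We get $k\geq n$ with $A\setminus k\subseteq B^*$ and $[k,g(k)]\subseteq c_{\sigma\setminus N}\setminus A$. Then $d_k\in D(\sigma,n)$, and $A$ is contained in $B'=(B\cap k)\cup B_k\in\U\cap N$. For every $l$,
\[w_k=\pi_{m_k}\big(w_k\wedge O(B_k\cap l)\big)\leq\pi_{m_k}(O(B'\cap l)).\]
Hence $w_k\leq p\wedge u_{m_k}(B')\leq v_{m_k}$. Since $w_k$ is possible and $r\in G$, we have $r\wedge w_k\neq0$. This proves the Claim.

Let $I$ be the ideal of those $r\in R$ with $r\wedge v_m=0$ for almost all $m$. The Claim, applied to the trivial promise, shows that
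\begin{equation}\label{eq:ideal}
r\in R_m\text{ and }r\wedge v_m\neq0\ \Longrightarrow\ r\notin I.
\end{equation}
In particular, $I$ is proper. Put $R'=R\times(R/I)$, identify $r\in R$ with $(r,[r])$, and let $q=(0,1)$. Then $R'$ is generated by $R\cup\{q\}$. A predense subset of $R$ remains predense in $R'$ if its image is predense in $R/I$.

By the Claim and \eqref{eq:ideal}, this holds for the sets $D(\sigma,n)$. It also holds for every predense $P\subseteq\B_l$. Indeed, if $r\notin I$, choose $m\geq l$ with $r\in R_m$ and $r\wedge v_m\neq0$. Some $b\in P$ meets $r\wedge v_m$, and then $b\wedge r\notin I$ by \eqref{eq:ideal}. Thus $R'$ is an approximation that keeps the promises.

Since $\neg p\in I$, we have $q\leq p$. Finally, let $k\in A$ and suppose $r\in R$ forces $\dot z(k)\neq\varepsilon$. Whenever $r\in R_m$ and $k\in B$, we have $r\wedge u_m(B)=0$. So $r\in I$, that is, $r\wedge q=0$.
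\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
We build a continuous chain of approximations $R^\alpha$, $\alpha<\omega_1$, with increasing countable lists of kept promises. Start with $R^0=\bigcup_m\B_m$ and the promise that $K$ is predense. At successor stages, treat names $\dot f$ and pairs $(p,\dot z)$ as in the proof of Theorem \ref{thm:succ}, using Lemma \ref{lem:limit}. At a limit stage $\alpha$, the union $R^\alpha$ is an approximation and keeps all earlier promises. If $K_\alpha$ is a predense subset of $R^\alpha$, add the promise that it is predense.

Let $R=\bigcup_\alpha R^\alpha$. Every $\B_m$ is regular in $R$, and so is every subalgebra generated by $\B_m$ and finitely many elements. Lemma \ref{lem:ccc}, with $\xi=\omega_1$, shows that $R$ is ccc. Hence every $R$-name for a real has been treated, and $R$ is good. By \textsf{CH}, its completion has size at most $\aleph_1$.
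\end{proof}

\section{Models with a prescribed number of classes}

It remains to assemble the iteration and prove item (2) of the Main Theorem.

A name for a set of reals can be taken to consist of pairs of a name for a real and a condition. Our conditions lie in $\omega_2\times\omega_1$. By \textsf{CH}, there are $\aleph_2$ potential pairs of this kind, and for $\xi<\omega_2$ at most $\aleph_1$ of them use only conditions from $\xi\times\omega_1$. Restricting a name to $\xi$ means keeping only the latter pairs. By $\diamondsuit(S^2_1)$, fix $\langle(\dot S_\xi,\dot T_\xi):\xi\in S^2_1\rangle$ that guesses the restrictions of any two such names stationarily often.

We define good complete Boolean algebras $\B_\xi$, $\xi<\omega_2$, of size at most $\aleph_1$, each regular in all later ones. Let $\B_0$ be trivial.
\begin{itemize}
\item If $\cf(\xi)=\omega$, apply Theorem \ref{thm:limit} to a cofinal sequence of earlier algebras. Take $K=K_\xi$ if this is a predense subset of their union, and $K=\{1\}$ otherwise.
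\item If $\cf(\xi)=\omega_1$, let $\B_\xi$ be the union of the earlier algebras. It is ccc by Lemma \ref{lem:ccc}. Hence it is complete, and each of its names for a real belongs to an earlier stage. So it is good.
\item Let $\B_{\xi+1}$ be the completion of $\B_\xi*\dot Q_\xi$. If $\xi\in S^2_1$ and $\dot S_\xi,\dot T_\xi$ are $\B_\xi$-names whose values form an admissible pair, then $Q_\xi$ is given by Proposition \ref{prop:safe} and Theorem \ref{thm:succ}. Otherwise $Q_\xi$ is trivial.
\end{itemize}
The union $\B=\bigcup_{\xi<\omega_2}\B_\xi$ is ccc and good, and forces $\cc\leq\aleph_2$. Let $G\subseteq\B$ be generic and write $V_\xi=V[G\cap\B_\xi]$. The following is a reflection argument of the kind used by Blass \cite{Bla}.

\begin{prop}\label{prop:reflect}
In $V[G]$, every admissible pair $(S,T)$ satisfies $S\preceq T$.
\end{prop}

\begin{proof}
Each $V_\xi$ satisfies \textsf{CH}, and so contains only $\aleph_1$ countable sets of tests. If $\xi\in S^2_1$, each of these sets, and each real of $V_\xi$, appears at an earlier stage. Fix names for $S$ and $T$. Closing off, we obtain a club such that all its members $\xi\in S^2_1$ satisfy the following.
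\begin{itemize}
\item $S$ belongs to $V_\xi$, together with its indexing as a gauge in case (II).
\item The names restricted to $\xi$ have values $S$ and $T\cap V_\xi$.
\item $T\cap V_\xi$ is directed.
\item If some member of $T$ passes a countable set of tests from $V_\xi$, then so does some member of $T\cap V_\xi$.
\end{itemize}
Being a test, passing a test, and being a gauge are absolute between $V_\xi$ and $V[G]$. For such $\xi$, the pair $(S,T\cap V_\xi)$ is therefore admissible in $V_\xi$.

Since $\B$ is ccc, the club contains a ground model club, so the names are guessed at some such $\xi$. In $V_{\xi+1}$ there is then an infinite set $P$ such that for each $s\in S$, some $t\in T$ satisfies $s(n)\leq t(n)$ for almost all $n\in P$. It follows that $s\leq s\circ\nx_P\leq^*t\circ\nx_P$. Any strictly increasing $r\geq\nx_P$ witnesses $S\preceq T$.
\end{proof}

Work in $V[G]$. Write $T_j=T(\F_j)$ for $j\leq\theta+1$, and let $\M_0$ be the growth type of bounded functions.

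\begin{thm}\label{thm:classify}
Every directed $T\subseteq\M$ that has an unbounded member and does not dominate $\M$ is equivalent to some $T_j$. Moreover, the chain
\[\M_0,\quad T_0,\ T_1,\ \dots,\ T_\theta,\ T_{\theta+1},\quad\M\]
is strictly increasing with respect to both $\preceq$ and $\preceq_w$.
\end{thm}

\begin{proof}
We first show that, for every $j\leq\theta$:
\begin{quote}
$(*)$ If $T$ is directed, has an unbounded member, and is $i$-large for all $i<j$, then $S\preceq T$ for every $j$-gauge $S$.
\end{quote}
A $0$-gauge is a single function, so the unbounded member of $T$ suffices for $j=0$. If $j>0$ and $\cf(j)\neq\omega$, use Proposition \ref{prop:reflect}. If $\cf(j)=\omega$, choose successor ordinals $j_n$ cofinal in $j$. The restriction of $S$ to $[\Lambda_{j_n}]^{<\omega}$ is a $j_n$-gauge, so it is $\preceq T$ with some witness $r_n$. A function eventually dominating every $r_n$ witnesses $S\preceq T$.

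Let $T$ be as in the theorem. Suppose first that $T$ is not $\theta$-large, and let $j$ be least such that $T$ is not $j$-large. Both $T$ and $T_j$ are $i$-large for all $i<j$, and both are dominated by $j$-gauges (Lemma \ref{lem:large}). By $(*)$, they are equivalent.

To treat $\theta$-large families, we show that for every ultrafilter $\V$, the family $T(\V)$ is dominated by $\aleph_1$ functions. This is clear for $\F_{\theta+1}$, which is an ultrafilter by (G1) and has the base $\U$ of size $\aleph_1$. If $T(\V)$ is not $\theta$-large, use Lemma \ref{lem:large}(iii). If it is $\theta$-large, then $T_{\theta+1}\preceq T(\V)$ by Proposition \ref{prop:reflect}. By Lemma \ref{lem:translate}, $h(\F_{\theta+1})\subseteq h(\V)$ for some finite-to-one $h$, and equality holds by maximality. Hence $T(\V)\preceq_wT_{\theta+1}$, and again $\aleph_1$ functions dominate $T(\V)$.

Now suppose that $T$ is $\theta$-large. Proposition \ref{prop:reflect} gives $T_{\theta+1}\preceq T$. Choose $g\in\M$ that is eventually dominated by no member of $T$. The sets $X_t=\{n:t(n)<g(n)\}$, $t\in T$, lie in a common ultrafilter $\V$, because $T$ is directed. We have $t\leq g\circ\nx_{X_t}$, so $T$ is dominated by $\aleph_1$ functions. Since $T_{\theta+1}$ is $\theta$-large, Proposition \ref{prop:reflect} gives $T\preceq T_{\theta+1}$.

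The chain is increasing by inclusion up to $T_\theta$, apart from the trivial step $\M_0\preceq T_0$. Proposition \ref{prop:reflect} gives $T_\theta\preceq T_{\theta+1}$, and $T_{\theta+1}\subseteq\M$. Clearly $T_0\not\preceq_w\M_0$. For $i<j$, parts (i) and (ii) of Lemma \ref{lem:large} give $T_j\not\preceq_wT_i$. Finally, $\M\not\preceq_wT(\F)$ for every filter $\F$. Indeed, if $r$ is strictly increasing and $F$ is infinite, then $r(\nx_F(r(n)))<r(r(n+1))$ for infinitely many $n$.
\end{proof}

\begin{proof}[Proof of item \textup{(2)} of the Main Theorem]
Since $\M\not\preceq T_{\theta+1}$, Proposition \ref{prop:reflect} shows that $|\M|>\aleph_1$. Hence $\cc=\aleph_2$.

For any filter $\F$, Theorem \ref{thm:classify} applies to $T(\F)$. By Lemma \ref{lem:translate}, $\F$ is coherent with exactly one of the filters $\F_j$, $j\leq\theta+1$, and these form a strictly increasing chain.

Theorem \ref{thm:classify} also applies to every growth type other than $\M_0$ and $\M$. The growth type generated by $T_j$ is weakly equivalent to $T_j$, so by the same theorem it is equivalent to $T_j$. Thus the displayed chain, of order type $1+\theta+3$, represents exactly the classes of growth types.
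\end{proof}

\section{Closing Remarks and Questions}

In each of our models, all ultrafilters are nearly coherent, while $\F_1$ is coherent neither with an ultrafilter nor with the Fr\'echet filter. The case $\theta=1$ therefore shows that the theorem of Mildenberger and Shelah \cite{MS} can hold with a single exceptional class of filters.

Together with the known extreme cases, our results realize every finite value above the minimum, as well as $\aleph_0$, $\aleph_1$ and $2^{\cc}$. Since all our representatives come from one family of $\aleph_1$ sets, the construction gives at most $\aleph_1$ classes.

\begin{question}
Is it consistent that there are exactly $\cc$ coherence classes of filters?
\end{question}

By item (1) of the Main Theorem, any two ultrafilters would be nearly coherent in such a model. The same item rules out the obvious way of producing two incomparable classes while keeping the total number finite.

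\begin{question}
If there are only finitely many coherence classes of filters, must they be linearly ordered?
\end{question}

\end{document}
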